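\documentclass[12pt, oneside]{scrartcl}
\usepackage[english]{babel}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{conjecture}{Conjecture}
\newtheorem{claim}{Claim}[theorem]
\newtheorem{problem}{Problem}

\title{A Proof of the $(1,2,2,2,2)$-Packing Coloring Conjecture for 2-Saturated Subcubic Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An $(s_1,\dots,s_k)$-packing coloring of a graph splits its vertices into $k$ classes so that any two vertices of the $i$th class are at distance greater than $s_i$. A subcubic graph is $2$-saturated if each vertex of degree three has a neighbor of smaller degree. Two conjectures, stated by El Zein and Mortada, assert that all such graphs are $(1,2,2,2,2)$-packing colorable and $(1,1,2)$-packing colorable. We prove the first one in a stronger form: every $2$-saturated subcubic graph $G$ has an independent set $I$ such that $G^2-I$ is $4$-choosable. We prove the second one for graphs in which no odd cycle consists of vertices of degree three. The latter result extends to every $\Delta\geq 3$: if $G$ has maximum degree at most $\Delta$, each vertex of degree $\Delta$ has a neighbor of smaller degree, and the vertices of degree $\Delta$ induce a $(\Delta-1)$-colorable graph, then $G$ splits into $\Delta-1$ independent sets and one $2$-packing. For these graphs with $\Delta\geq4$, the bound of Mortada and Togni uses $\Delta-1$ $2$-packings.
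\end{abstract}

\section{Introduction}
Graphs in this paper are finite and simple. We write $N(x)$, $N[x]$ and $d_G(x)$ for the neighborhood, the closed neighborhood and the degree of a vertex $x$ of $G$. A $k$-vertex is a vertex of degree $k$, and $G$ is subcubic if all its degrees are at most three. The square $G^2$ has vertex set $V(G)$, two vertices being adjacent when their distance in $G$ is one or two. A $2$-packing of $G$ is an independent set of $G^2$. A graph is $k$-choosable if it can be properly colored from any lists of size $k$ assigned to its vertices.

Let $S=(s_1,\dots,s_k)$ be a non-decreasing sequence of positive integers. An $S$-packing coloring of $G$ assigns colors $1,\dots,k$ to the vertices so that distinct vertices of color $i$ are at distance greater than $s_i$. Exponents denote repetition, so $(1,2^4)=(1,2,2,2,2)$. The least $k$ for which $G$ has a $(1,2,\dots,k)$-packing coloring is the packing chromatic number $\chi_\rho(G)$. The graph $S(G)$ arises from $G$ by subdividing each edge once.

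Gastineau and Togni~\cite{GT} showed that subcubic graphs are $(1,2^6)$- and $(1,1,2^3)$-packing colorable, and asked how far these sequences can be shortened. El Zein and Mortada~\cite{EM} obtained $(1,1,2,2)$ for connected non-regular subcubic graphs. Hou, Liu and Wang~\cite{HLW} then obtained it for all connected subcubic graphs other than the Petersen graph.

Still shorter sequences are expected when every vertex is close to one of small degree. A graph of maximum degree at most $\Delta$ is \emph{$t$-saturated} if each $\Delta$-vertex has at most $t$ neighbors of degree $\Delta$. Thus it is $(\Delta-1)$-saturated exactly when each $\Delta$-vertex has a neighbor of smaller degree. Mortada and Togni proved that $1$-saturated subcubic graphs are $(1,1,2)$-packing colorable~\cite{MT1} and $(1,2^4)$-packing colorable~\cite{MT3}. For $2$-saturated subcubic graphs their results need one more color: they give $(1,1,2,3)$~\cite{MT2} and $(1,2^5)$~\cite{MT3}. The next two statements, which are Conjectures 4 and 3 of~\cite{EM2}, say that the extra color is unnecessary.

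\begin{conjecture}\label{conjA}
Every $2$-saturated subcubic graph is $(1,2^4)$-packing colorable.
\end{conjecture}

\begin{conjecture}\label{conjB}
Every $2$-saturated subcubic graph is $(1,1,2)$-packing colorable.
\end{conjecture}

El Zein and Mortada~\cite{EM2} verified both when every $3$-vertex lies in a triangle. They also gave a $2$-saturated subcubic graph that is not $(1,2^3)$-packing colorable. For larger degrees, Mortada and Togni~\cite{MT4} showed that $(\Delta-2)$-saturated graphs are $(1^{\Delta-1},2)$-packing colorable, and that $(\Delta-1)$-saturated graphs with $\Delta\geq4$ are $(1^{\Delta-1},2^{\Delta-1})$-packing colorable.

Our approach in Section~3 comes from~\cite{EM}. There, the independent color classes are chosen first, and obstructions in the square of the graph on the remaining vertices are removed by changing these classes along paths and cycles. The choice is lexicographically extremal, with ties broken by the distance to a vertex of small degree, so that obstructions are driven toward such a vertex. In Section~2 we follow an obstruction along paths and cycles without a numerical weight. One case there ends with a list version of the greedy step in Lov\'asz's proof of Brooks' theorem~\cite{L}. In Section~3 we use the distance weight itself, measured inside the subgraph induced by the $\Delta$-vertices. We combine it with the ratio $3:5$ between small and large degrees used in~\cite{MT4}, and with the classical device of moving an uncolored vertex (see~\cite{CR}).

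In this paper, we prove Conjecture~\ref{conjA}, even when the four colors of radius two must be taken from lists. By the example above, four cannot be lowered. We then prove that a $(\Delta-1)$-saturated graph is $(1^{\Delta-1},2)$-packing colorable whenever its $\Delta$-vertices induce a $(\Delta-1)$-colorable graph. This contains the theorem of~\cite{MT4} on $(\Delta-2)$-saturated graphs. It settles only part of Conjecture~\ref{conjB}, since it does not cover graphs with an odd cycle of $3$-vertices.

\section{2-Saturated Subcubic Graphs}
This section is devoted to Conjecture~\ref{conjA}.

\begin{theorem}\label{thm1}
Every $2$-saturated subcubic graph $G$ has an independent set $I^*$ such that $G^2-I^*$ is $4$-choosable. In particular, $G$ is $(1,2,2,2,2)$-packing colorable.
\end{theorem}

\begin{proof}
The $3$-vertices of $G$ induce a graph of maximum degree at most two. Let $F$ be a maximal induced subgraph of $G$ that contains them all and has maximum degree at most two. Its components, called \emph{chains}, are cycles and paths (possibly of one vertex). A vertex of $F$ is \emph{inner} if it has two neighbors in $F$, and is an \emph{end} otherwise. Every vertex outside $F$ has degree at most two and, by the maximality of $F$, has an inner neighbor. A \emph{connector} is a vertex outside $F$ with two neighbors in $F$, and these two neighbors are \emph{mates}. We have:
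\begin{itemize}
\item[(F1)] An inner vertex is adjacent to at most one connector.
\item[(F2)] Every mate of an end is inner.
\end{itemize}

Let $\mathcal K$ be a family of chains. When working with $\mathcal K$, we use the words connector and mate only for connectors whose two neighbors both lie on chains of $\mathcal K$. A \emph{pattern} of $\mathcal K$ is an independent set $I$ of vertices of these chains such that each of their other vertices has a neighbor in $I$. We allow one exception: a one-vertex chain may stay outside $I$ if it has a mate outside $I$. Clearly, every independent set of a chain extends to a pattern of that chain. Let $\Gamma(\mathcal K,I)$ be the subgraph of $G^2$ induced by the vertices of the chains of $\mathcal K$ that are not in $I$, together with the connectors that have a neighbor in $I$.

We will show that \emph{every family $\mathcal K$ has a pattern $I$ such that $\Gamma(\mathcal K,I)$ is $4$-choosable}. To see that this suffices, apply it to the family of all chains. Add to $I$ the connectors with no neighbor in $I$, and extend the result to a maximal independent set $I^*$ of $G$. A vertex $x$ lying neither in $I^*$ nor in $\Gamma(\mathcal K,I)$ is outside $F$ and is not a connector. So $x$ has at most two neighbors, at most one of which is a $3$-vertex. Since every closed neighborhood meets $I^*$, the degree of $x$ in $G^2-I^*$ is at most $\sum_{y\in N(x)}(d_G(y)-1)\leq 3$. Hence such vertices can be colored last.

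Suppose that $\mathcal K$ is a smallest family with no such pattern. In each case below we choose a non-empty subfamily $\mathcal S$, take a pattern of $\mathcal K\setminus\mathcal S$ whose graph is $4$-choosable, and extend it over $\mathcal S$ to a pattern $I$ of $\mathcal K$. Then $\Gamma=\Gamma(\mathcal K,I)$ cannot be colored from some lists of size four. Let $W\subseteq V(\Gamma)$ be a minimal set that cannot be colored from these lists. Each vertex of $W$ has at least four neighbors in $\Gamma[W]$.

Put $Q(y)=N[y]\cap V(\Gamma)$, where $N[y]$ is taken in $G$. We say that a chain $K\in\mathcal K$ is \emph{touched} if $W$ meets $Q(y)$ for some $y\in V(K)$. Since $W$ is not contained in the graph of $\mathcal K\setminus\mathcal S$,
\begin{equation}\label{touch}
\text{some chain of $\mathcal S$ is touched.}
\end{equation}
For $x\in W$ and $y\in N(x)$, call $|(Q(y)\cap W)\setminus\{x\}|$ the \emph{share} of $y$ at $x$. The shares at $x$ add up to at least four. If $y$ lies on a chain, then $|Q(y)|\leq3$ and at most two vertices of $Q(y)$ lie in $F$, by the definition of a pattern. So its share is at most two. If $y$ is a connector, then $Q(y)\setminus\{x\}$ consists of $y$ when the mate of $x$ through $y$ is in $I$, and of that mate otherwise. So its share is at most one. Any other $y$ has share zero.

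A vertex is \emph{thin} if it is inner and both its neighbors in $F$ belong to $I$. The next four claims hold for every choice of $\mathcal S$ and $I$.

\begin{claim}\label{c1}
If a connector $s$ with neighbors $y,z$ belongs to $W$, then $Q(y)$ and $Q(z)$ are $3$-element subsets of $W$ with $Q(y)\cap Q(z)=\{s\}$. In particular, neither $y$ nor $z$ is thin.
\end{claim}
\begin{proof}
All neighbors of $s$ in $\Gamma$ lie in $Q(y)\cup Q(z)$, and at least four of them are in $W$. A thin vertex $y$ has $|Q(y)|\leq2$.
\end{proof}

\begin{claim}\label{c2}
If $K$ is touched, then $V(K)\setminus I\subseteq W$.
\end{claim}
\begin{proof}
We may assume that $V(K)\setminus I\neq\emptyset$. Then each $Q(y)$ with $y\in V(K)$ contains a vertex of $K$, so $W$ contains a vertex of $K$ by Claim~\ref{c1}. Let $x,x'$ be consecutive vertices of $V(K)\setminus I$ along $K$, with $x\in W$, and let $y$ be the neighbor of $x$ in the direction of $x'$. Then $x'\in Q(y)$. If $x'\notin W$, then no connector at $y$ is in $W$, by Claim~\ref{c1}. So the share of $y$ at $x$ is zero. The other shares add up to at most three, a contradiction.
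\end{proof}

\begin{claim}\label{c3}
Let $c$ be an end of a touched path. Then $c$ has a mate, and all its mates lie on touched chains. Moreover:
\begin{itemize}
\item[(i)] If $c\in I$, then all connectors at $c$ belong to $W$.
\item[(ii)] If $c\notin I$, then either all or none of the mates of $c$ belong to $I$.
\end{itemize}
\end{claim}
\begin{proof}
Let $c\in I$. If $c$ is the whole chain, then some connector at $c$ is in $W$, as the chain is touched. Otherwise, the neighbor $t$ of $c$ in $F$ is in $W$ by Claim~\ref{c2}. The share of $c$ at $t$ must be positive, so again some connector at $c$ is in $W$. By Claim~\ref{c1}, $c$ has three neighbors and all are in $W$. The assertions follow.

Let $c\notin I$, so that $c\in W$. For its shares to reach four, $c$ must have one neighbor in $F$, which is in $I$, and two connectors of share one. Hence its mates lie on touched chains. If one mate is in $I$, then the corresponding connector is in $W$, and so $|Q(c)|=3$. Then the other connector is a vertex of $\Gamma$, and the other mate is in $I$ too.
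\end{proof}

We identify the vertices of a cycle $K\in\mathcal K$ of length $L$ with $\mathbb Z_L$. A vertex $x\in V(K)\setminus I$ has three \emph{exits}. Its exits at $x-1$ and at $x+1$ are the connectors adjacent to these vertices. Its exit at $x$ is its own connector if its mate is in $I$, and is its mate otherwise. An exit is \emph{lost} if it does not exist or does not belong to $W$. Note that an exit at $y$ is lost whenever the mate of $y$ lies on an untouched chain.

\begin{claim}\label{c4}
If a cycle $K$ is touched, then each $x\in V(K)\setminus I$ has at most one lost exit, and none if $L\leq4$.
\end{claim}
\begin{proof}
By Claim~\ref{c2}, $x\in W$. Apart from its exits, the only neighbors of $x$ in $\Gamma$ are the previous and the next vertex of $V(K)\setminus I$. These two coincide if $L\leq 4$.
\end{proof}

We now choose $\mathcal S$ and $I$.

\medskip\noindent
\textbf{Case 1:} All chains of $\mathcal K$ are paths.\\
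Let $\mathcal S$ be a minimal non-empty subfamily such that every mate of an end of one of its chains lies on one of its chains. By~\eqref{touch} and Claim~\ref{c3}, the touched chains of $\mathcal S$ form such a subfamily. So all chains of $\mathcal S$ are touched, however the pattern is extended. Let $c$ be an end of one of them. By Claim~\ref{c3} and (F2), $c$ has an inner mate $z$, which lies on a chain of $\mathcal S$. If $c$ and $z$ are at distance two in $F$, put both in $I$; then the vertex of $F$ between them lies in $Q(c)\cap Q(z)$. Otherwise, we can put $c$ in $I$ and make $z$ thin. In both situations, Claim~\ref{c1} shows that the connector between $c$ and $z$ is not in $W$. This contradicts Claim~\ref{c3}(i).

\medskip\noindent
\textbf{Case 2:} $\mathcal K$ contains a cycle $K$, of length $L$.\\
We take $\mathcal S=\{K\}$, unless we prescribe whether $c\in I$ for one end $c$ that has a mate on $K$. In that event, we add the path containing $c$ to $\mathcal S$. We will prescribe $c\notin I$ only when $c$ has a mate outside $I$, so the prescription can always be met. By~\eqref{touch} and Claim~\ref{c3}, $K$ is touched.

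Two distinct vertices of $K$ are \emph{twins} if they are mates or have a common mate. By (F1), a common mate is an end, and being equal or twins is an equivalence relation whose classes have at most three elements. We will use the following property:
\begin{itemize}
\item[(T)] If $v\in I$ has a thin twin $a$, then all exits at $v$ and the exit of $a$ at $a$ are lost.
\end{itemize}
If $v$ and $a$ are mates, this follows from Claim~\ref{c1}. Suppose they have a common mate $c$. If $c\in I$, then Claims~\ref{c1} and~\ref{c3}(i) show that the chain of $c$ is untouched. If $c\notin I$, Claim~\ref{c3}(ii) shows the same. This proves (T).

Let $d$ be the least distance along $K$ between two twins, with $d=\infty$ if there are none. When $d$ is finite, label $K$ so that $0$ and $d$ are twins.

\medskip\noindent
\textbf{Subcase 2.1:} $d\leq2$.\\
Suppose first that $0$ and $d$ are mates. Put $0$ in $I$, and also $2$ if $d=2$. Then $1\in Q(0)\cap Q(d)$, so their connector is not in $W$. Hence the exits of $1$ at $0$ and at $d$ are lost, contrary to Claim~\ref{c4}.

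Suppose now that they have a common mate $c$. If $L=4$ and $d=2$, put $c,1,3$ in $I$. Then $0$ is thin, so the chain of $c$ is untouched by Claims~\ref{c1} and~\ref{c3}(i). Thus $0$ has a lost exit, contrary to Claim~\ref{c4}. In all other situations, prescribe $c\notin I$ and $0\in I$, and also $d+1\in I$ if $L\geq4$. Then $d\notin I$, so the chain of $c$ is untouched by Claim~\ref{c3}(ii). Again the exits of $1$ at $0$ and at $d$ are lost, a contradiction.

\medskip\noindent
\textbf{Subcase 2.2:} $d\geq3$ and every vertex of $K$ has a twin.\\
Here $L\geq 2d$. If $L$ is odd, then some class of twins has three elements, and so $L\geq3d$. Let $v\in V(K)$ and $\varepsilon\in\{1,-1\}$. Let $a$ be a twin of $v$, and let $b$ be a twin of $v+\varepsilon$; note that $a\neq b$. If $\{v,v+2\varepsilon,a-1,a+1,b\}$ is independent, we include it in $I$. Then $a$ and $v+\varepsilon$ are thin, and (T) gives two lost exits of $v+\varepsilon$, contrary to Claim~\ref{c4}. So this set is never independent. Since $d\geq 3$, this means that
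\begin{equation}\label{star}
a=v+4\varepsilon\qquad\text{or}\qquad b\in\{a-2,a+2\}.
\end{equation}

If $d=3$, then $L\neq7$. Apply~\eqref{star} with $v=0$, $a=3$ and both values of $\varepsilon$. All twins of $1$ and of $-1$ lie in $\{1,5\}$. Hence $1$ and $-1$ belong to the same class, contrary to $d\geq3$.

If $d\geq5$, then~\eqref{star} shows that $1$ has a twin $d+2\eta$ with $\eta\in\{1,-1\}$. The vertex $d+\eta$ is adjacent to both $d$ and $d+2\eta$. By~\eqref{star} again, any twin of $d+\eta$ lies in $\{-2,2\}\cap\{-1,3\}$. This set is empty as $L\geq10$, a contradiction.

If $d=4$, then $L\geq8$ and $L\neq9$. Put $0,3,5$ in $I$, and let $b$ be the mate of $2$. We can keep $b$ outside $I$. Indeed, if $b$ is an end, we prescribe this. Otherwise $b\in\{6,\dots,L-2\}$. Nothing is needed if $b=6$; we add $8$ to $I$ if $b=7$; and we add $b-1$ if $b\geq8$. Now the connector at $2$ is not a vertex of $\Gamma$, so the exit of $1$ at $2$ is lost. Since $4$ is thin, its exit at $0$ is lost by (T). This contradicts Claim~\ref{c4}.

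\medskip\noindent
\textbf{Subcase 2.3:} $d\geq3$ and some vertex of $K$ has no twin.\\
We first choose $I$ and a vertex $v\in I\cap V(K)$ with no twin, so that either $L\leq4$ or $v+1$ has a lost exit at $v+1$ or at $v+2$. For $L\leq4$ there is nothing to arrange. For $L\geq5$, use the first rule that applies:
\begin{itemize}
\item If $K$ contains twins, choose $v$ without a twin such that $v+1$ has a twin $b$. Put $v,v+2,b$ in $I$, which is possible as $d\geq3$. The exit at $v+1$ is lost by (T).
\item If some vertex $v+1$ has no mate, or has its mate in $I$, put $v$ and $v+2$ in $I$. The exit at $v+1$ is lost by Claim~\ref{c1}.
\item Otherwise, every vertex of $K$ has a mate outside $I$. Put $v$ and $v+3$ in $I$, for any $v$. The connector at $v+2$ is not a vertex of $\Gamma$, so the exit at $v+2$ is lost.
\end{itemize}
In the last two rules all mates lie off $K$, so their membership in $I$ is already decided.

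By Claim~\ref{c4}, $v$ has a connector $s\in W$. Let $z$ be the mate of $v$, and write $Q(z)=\{s,p_1,p_2\}$. Let $W_0$ be obtained from $W$ by deleting the vertices of $K$ and the connectors adjacent to $K$. Since $v$ has no twin, $p_1,p_2\in W_0$. By the minimality of $W$, we can color $W_0$ from the lists. Reserve two colors in the list of $s$ that are used on neither $p_1$ nor $p_2$.

List $V(K)\setminus I$ as $x_1=v-1,x_2,\dots,x_m=v+1$, in the order of the path $K-v$. We color these vertices in this order. Each connector in $W\setminus(W_0\cup\{s\})$ is colored just before the last of its $\Gamma$-neighbors among the $x_i$. This is possible, since it then has at most three colored neighbors.

By Claim~\ref{c1}, each of these connectors has at least two $\Gamma$-neighbors among the $x_i$, so none precedes $x_1$. Thus the only possible colored neighbor of $x_1$ is its mate, and we can give $x_1$ a color that is not reserved. For $1<i<m$, let $y$ be the neighbor of $x_i$ on $K$ in the direction of $x_{i+1}$. No vertex of $Q(y)$ is colored before $x_i$, so $x_i$ has at most three colored neighbors. The vertex $x_m$ has at most four neighbors in $\Gamma[W]$, by the choice of $v$, and one of them is the uncolored vertex $s$. Finally, the neighbors of $s$ are $p_1,p_2,x_1,x_m$, so a reserved color is still available for $s$. We have colored $W$ from the lists, a contradiction.
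\end{proof}

\section{Saturated Graphs of Any Degree}
We now turn to Conjecture~\ref{conjB} and its analogue for larger degrees. In a $(\Delta-1)$-saturated graph, the $\Delta$-vertices induce a graph $H$ of maximum degree at most $\Delta-1$. By Brooks' theorem~\cite{B}, $H$ is $(\Delta-1)$-colorable unless one of its components is $K_\Delta$ or, when $\Delta=3$, an odd cycle. Apart from these exceptions, a single color of radius two is enough. This color cannot be omitted, as the graph $K_\Delta$ shows.

\begin{theorem}\label{thm2}
Let $\Delta\geq3$, and let $G$ be a $(\Delta-1)$-saturated graph of maximum degree at most $\Delta$. If the subgraph $H$ induced by the $\Delta$-vertices is $(\Delta-1)$-colorable, then $G$ is $(1^{\Delta-1},2)$-packing colorable.
\end{theorem}

\begin{proof}
Put $q=\Delta-1$. Call the vertices of $H$ \emph{high} and all others \emph{low}. Let $R$ be the set of vertices in the $q$-regular components of $H$. Set $w(x)=0$ for every low vertex $x$, and for a high vertex $x\notin R$ set
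$$w(x)=1+\min\{dist_H(x,u): u\in V(H),\ d_H(u)<q\}.$$
We have the following properties:
\begin{itemize}
\item[(P1)] Every vertex of $R$ has exactly one neighbor outside $R$, and this neighbor is low.
\item[(P2)] Every high vertex $x\notin R$ has two neighbors of smaller weight, at least one of which is low.
\end{itemize}
For (P2), note that $x$ has two low neighbors if $w(x)=1$. Otherwise, it has a low neighbor and a high neighbor of weight $w(x)-1$. Fix two neighbors as in (P2) for each high $x\notin R$, and call them the \emph{guards} of $x$.

Consider the proper partial $q$-colorings of $G$ in which all vertices of $R$ are colored. They exist, since $H$ is $q$-colorable. Let $X$ denote the set of uncolored vertices. Its \emph{cost} is $3\ell+5h$, where $\ell$ and $h$ are the numbers of low and high vertices in $X$. Choose such a coloring for which the pair $\bigl(3\ell+5h,\ \sum_{x\in X}w(x)\bigr)$ is lexicographically smallest. It suffices to show that $X$ is a $2$-packing.

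A colored neighbor $y$ of $x\in X$ is \emph{single} for $x$ if no other neighbor of $x$ has the color of $y$. In this situation, we may give that color to $x$ and uncolor $y$.

\begin{claim}\label{d1}
The set $X$ is independent. If $x\in X$ is low, then all its neighbors are single for $x$. If $x\in X$ is high, then its guards have the same color and all its other neighbors are single for $x$.
\end{claim}
\begin{proof}
All $q$ colors appear on $N(x)$, since otherwise we could color $x$. So if $x$ is low, it has exactly $q$ neighbors, and they are all colored and single.

Let $x$ be high. No guard is single for $x$, since exchanging it with $x$ would lower the cost, or keep the cost and lower the weight. A low guard of $x$ is colored, because low vertices of $X$ have no uncolored neighbors. Hence its color appears twice on $N(x)$. As $x$ has $q+1$ neighbors, they are all colored, and exactly two of them are not single. These two are the guards.
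\end{proof}

\begin{claim}\label{d2}
No two vertices of $X$ have a common neighbor.
\end{claim}
\begin{proof}
Suppose that $x,x'\in X$ have a common neighbor $y$, of color $\alpha$.

\medskip\noindent
\textbf{Case 1:} $y$ is single for both $x$ and $x'$.\\
By (P1), $y\notin R$. Uncolor $y$ and give the color $\alpha$ to $x$ and $x'$. The cost drops by at least $6-5$, a contradiction.

\medskip\noindent
By Claim~\ref{d1}, we may now assume that $x$ is high and $y$ is a guard of $x$.

\medskip\noindent
\textbf{Case 2:} $y$ is low.\\
At most $q-2$ neighbors of $y$ are colored, so we can give $y$ a color other than $\alpha$. The set $X$ is unchanged, so Claim~\ref{d1} applies to the new coloring. But the guards of $x$ now have different colors, a contradiction.

\medskip\noindent
\textbf{Case 3:} $y$ is high.\\
Then $y\notin R$, and the other guard $s$ of $x$ is low and has color $\alpha$.

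Suppose first that $y$ is single for $x'$. Uncolor $y$ and $s$, and give the color $\alpha$ to $x$ and $x'$. If $x'$ is high, the cost drops. If $x'$ is low, the cost stays the same and the weight drops, since $w(y)<w(x)$. Both outcomes are impossible.

So $x'$ is high, and its guards are $y$ and a low vertex $s'$ of color $\alpha$. Let $r$ be a low neighbor of $y$, and uncolor $r$, $s$ and $s'$. Now $y$ has three uncolored neighbors $x,x',r$, and hence at most $q-2$ colored ones. Give $y$ a color other than $\alpha$, and then give $\alpha$ to $x$ and $x'$. The cost drops by at least $10-9$, a contradiction.
\end{proof}

By Claims~\ref{d1} and~\ref{d2}, $X$ is a $2$-packing. Together with the $q$ color classes, it gives the required coloring.
\end{proof}

\section{Conclusions and Open Problems}

\begin{corollary}
Let $\Delta\geq3$, and let $G$ be a $(\Delta-1)$-saturated graph of maximum degree at most $\Delta$.
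\begin{itemize}
\item[(i)] If $\Delta=3$, then $G$ is $(1,2^4)$-packing colorable.
\item[(ii)] If $\Delta=3$ and every odd cycle contains a $2$-vertex, then $G$ is $(1,1,2)$-packing colorable and $\chi_\rho(S(G))\leq4$.
\item[(iii)] If $\Delta\geq4$ and no copy of $K_\Delta$ consists of $\Delta$-vertices, then $G$ is $(1^{\Delta-1},2)$-packing colorable.
\end{itemize}
\end{corollary}
\begin{proof}
The colorings of $G$ follow from Theorems~\ref{thm1} and~\ref{thm2} and Brooks' theorem. In (ii), give the color $1$ to the subdivision vertices. Distances between vertices of $G$ double in $S(G)$, so the three classes of a $(1,1,2)$-packing coloring of $G$ can take the colors $2$, $3$ and $4$.
\end{proof}

In the graphs not covered by Theorem~\ref{thm2}, some regular component of $H$ must contain a vertex of $X$, and the weight $w$ is undefined on that component. We do not know how to treat this situation.

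\begin{problem}
Does Theorem~\ref{thm2} remain true without the assumption that $H$ is $(\Delta-1)$-colorable?
\end{problem}

For $\Delta=3$, this is exactly what remains of Conjecture~\ref{conjB}.

\end{document}
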